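\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[shortlabels]{enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\mcK}{\mathcal{K}}
\newcommand{\mcM}{\mathcal{M}}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\mcP}{\mathcal{P}}
\newcommand{\mcS}{\mathcal{S}}
\newcommand{\mcV}{\mathcal{V}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Proj}{Proj}
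\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Conv}{Conv}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\lead}{lead}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ch}{char}

\title[Monopole Cones and Toric Degenerations]{Monopole Cones, Toric Degenerations, and the Equivariant Quantisation of Coulomb Branches}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the monopole formula of every unitary quiver gauge theory counts the lattice points of a convex polyhedron, each with multiplicity one.
The polyhedra for the various background fluxes are the slices of one rational cone, whose inequalities we write down.
When the quiver has no edge loops, the Coulomb branch, its flavour partial resolutions, and their compact cuts degenerate equivariantly to the corresponding normal toric varieties.
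This applies, for instance, to affine Grassmannian slices of type $ADE$ and to Uhlenbeck spaces of $\SU(N)$-instantons.
For a product of general linear groups with arbitrary matter of cotangent type, we obtain an unweighted lattice-point formula governed by a convex slack function, together with a normal toric degeneration of the one-parameter mass deformation.
The proofs combine the soliton decomposition of the box--ball system with Routh's algorithm.
\end{abstract}

\maketitle

\section{Introduction}

The quantisation of a polarised toric variety has a basis indexed by the lattice points of its moment polytope.
Some varieties with far less symmetry admit such a count as well: flag varieties have Gelfand--Tsetlin and string polytopes, and the moduli space of flat $\SU(2)$-connections has the polytope of Jeffrey and Weitsman \cite{JW92}.
A toric degeneration explains a count of this kind geometrically \cite{Cal02,HK15}.
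In this paper, we construct both the polytopes and the degenerations for a large class of non-compact holomorphic-symplectic varieties.

Our starting point is Brown's study of hypertoric varieties \cite{Bro26a,Bro26b}.
He cuts a hypertoric variety of dimension $2r$ at a large level $D$ and finds that a residual weight $x$ occurs in the quantisation $\binom{D-\mcS(x)+r}{r}$ times when $\mcS(x)\leq D$, where $\mcS$ is a convex \emph{slack function}.
In \cite[\S8]{Bro26a}, he asks whether a toric degeneration lies behind this count, and which other semiprojective varieties have a comparable description.

Hypertoric varieties are the Coulomb branches of abelian gauge theories, in the sense of Braverman, Finkelberg, and Nakajima \cite{BFN18}.
For a non-abelian gauge group, Brown's character is replaced by the \textbf{monopole formula} of Cremonesi, Hanany, and Zaffaroni \cite{CHZ14}.
In the notation of Section~\ref{sec:coulomb}, the module $A_{\kappa}$ of monopole operators with background flux $\kappa$ has the character
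\begin{equation}
\label{eqn:monopole}
\ch A_{\kappa}=\sum_{\lambda\in\Lambda^{+}}\tau^{|\lambda|}\,t^{\mcS(\lambda,\kappa)-\mcV(\lambda)}P_{\lambda}(t).
\end{equation}
Two features separate this from a count of lattice points in a convex set.
The exponent $\mcS-\mcV$ is a difference of convex functions, and the dressing factor $P_{\lambda}$ jumps along every wall of the Weyl chamber.
We show that, for products of general linear groups, a piecewise-linear change of variables removes both features.

For $c=(c_{0},\ldots,c_{2n-1})\in\RR^{2n}$, define $\lambda(c)\in\RR^{n}$ by letting $\lambda_{1}(c)+\cdots+\lambda_{j}(c)$ be the least sum of $j$ pairwise non-adjacent terms of $c_{1},\ldots,c_{2n-1}$.
Put $\Phi_{0}(c)=c_{0}$ and, for $p\geq1$,
\begin{equation}
\label{eqn:Phi}
\Phi_{p}(c)=\min_{1\leq h\leq\min(p,\,2n-1)}\ell_{p,h}(c),\qquad
\ell_{p,h}(c)=c_{0}+\cdots+c_{h-1}+(p-h+1)c_{h}.
\end{equation}
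Given a framed quiver with dimension vector $(n_{i})$, attach a vector $c_{i}\in\RR^{2n_{i}}$ to each vertex, and a flux $\kappa_{b}$ to each arrow and each framing.
Let $\mcM_{i}$ be the multiset consisting of the numbers $\lambda_{a}(c_{j})-\kappa_{b}$, for arrows $b:j\to i$ and $1\leq a\leq n_{j}$, and the numbers $-\kappa_{b}$, for framings $b$ at $i$.
The \textbf{monopole cone} $\Gamma$ is the set of pairs $(c,\kappa)$ such that, at every vertex $i$,
\begin{equation}
\label{eqn:cone}
\Phi_{p}(c_{i})\ \geq\ \text{the sum of the $p$ largest elements of }\mcM_{i},\qquad 0\leq p\leq\#\mcM_{i}.
\end{equation}
We write $\Gamma(\kappa)$ for its slice at $\kappa$.

Our first result, Theorem~\ref{thm:count}, states that $\Gamma$ is a convex rational polyhedral cone and that
\[
\ch A_{\kappa}=\sum_{c\in\Gamma(\kappa)\cap\ZZ^{2r}}\tau^{|c|}\,t^{d(c)}
\]
for every quiver and every flux, where $r=\sum n_{i}$ and the exponents $|c|$ and $d(c)$ are linear in $c$.
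In particular, each coefficient of the $K$-theoretic Nekrasov partition function of pure $\SU(N)$ gauge theory is the lattice-point series of an explicit cone.

The main result is the geometric form of this identity.
Theorem~\ref{thm:main} shows that, if the quiver has no edge loops, then the partially resolved Coulomb branch degenerates equivariantly to the normal toric variety of $\Gamma(\kappa)$.
The quiver may be wild, and the theory need not be good or ugly.
Corollary~\ref{cor:cut} deduces that the compact cuts degenerate to projective toric varieties and that their quantisations count the lattice points of truncations of $\Gamma(\kappa)$.

Theorem~\ref{thm:matter} treats an arbitrary representation of a product of general linear groups.
Here, Brown's slack function composed with $\lambda(c)$ remains convex, and its epigraph gives a normal toric degeneration of the mass deformation.
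The Coulomb branch itself degenerates to a union of toric varieties, one for each domain of linearity.
Some restriction on the gauge group is needed: Example~\ref{ex:D4} shows that the analogue of Theorem~\ref{thm:count} fails for $\SL_{2}$.
We do not treat the Higgs-bundle moduli spaces that also motivate \cite{Bro26a}.

There are several antecedents.
Hanany and Sperling \cite{HS16} organise \eqref{eqn:monopole} by a fan on which $\mcS-\mcV$ is linear, keeping the dressing factors.
The filtration by magnetic charge in \cite[\S6]{BFN18} gives a degeneration with an action of a torus of rank $r$, which is half the dimension.
Cluster structures have been studied on trigonometric zastava \cite{FKRD18}, on the coherent Satake category \cite{CW19}, and on $K$-theoretic quiver Coulomb branches \cite{SS19}.
In view of \cite{GHKK18}, they make the existence of polyhedral models plausible, although our proofs use no cluster theory.
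Cavey \cite{Cav22} computes a Newton--Okounkov body for the Hilbert scheme of points in the plane using a different valuation.
We are not aware of an earlier appearance of the cone \eqref{eqn:cone}, or of toric degenerations in the generality of Theorem~\ref{thm:main}.

Our change of variables is borrowed from integrable cellular automata.
It is the soliton decomposition of the Takahashi--Satsuma box--ball system \cite{TS90}, a case of the Kerov--Kirillov--Reshetikhin bijection \cite{KKR88}, and the formula for $\lambda(c)$ comes from the ultradiscrete Toda lattice \cite{TNS99}; see the survey \cite{IKT12}.
Our contribution is to show that it computes the leading exponents of monopole operators.

\subsection*{Organisation}

Section~\ref{sec:coulomb} collects the facts we need about Coulomb branches.
Section~\ref{sec:cone} proves the lattice-point formula.
Section~\ref{sec:pure} defines a valuation and establishes two inequalities for it in the absence of matter.
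Section~\ref{sec:degenerations} constructs the degenerations and works through examples, and Section~\ref{sec:conclusion} lists some remaining problems.

\section{Coulomb Branches}
\label{sec:coulomb}

We work over $\CC$.
The topological definition of the Coulomb branch enters only through Theorem~\ref{thm:BFN} below, which presents its coordinate ring as a ring of rational functions.

\subsection{Monopole Operators}

Let $G=\prod_{i=1}^{s}\GL_{n_{i}}$, with rank $r$, Weyl group $W$, and coweight lattice $\Lambda=\ZZ^{r}$.
Let $\Lambda^{+}$ consist of the coweights with $\lambda_{i,1}\leq\cdots\leq\lambda_{i,n_{i}}$ for all $i$, and put $|\lambda|=(\sum_{a}\lambda_{i,a})_{i}\in\ZZ^{s}$.
We use coordinates $w_{i,a}$ on the Cartan subalgebra and $y_{i,a}$ on the dual torus.
Let $\mcK$ be the localisation of $\CC[w]$ at the roots $w_{i,a}-w_{i,a'}$.

Fix a representation $\mathbf{N}=\bigoplus_{b\in B}\mathbf{N}_{b}$ of $G$.
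The flavour torus $F=(\CC^{\ast})^{B}$ scales the summands, and its Lie algebra has coordinates $m_{b}$, called the masses.
For $\lambda\in\Lambda$ and $\kappa\in\ZZ^{B}$, set
\begin{align*}
e_{\lambda,\kappa}&=\prod_{b,\chi}(\chi(w)+m_{b})^{\max\{0,\,-\langle\chi,\lambda\rangle-\kappa_{b}\}},
&\mcS(\lambda,\kappa)&=\sum_{b,\chi}\max\{0,\,-\langle\chi,\lambda\rangle-\kappa_{b}\},\\
v_{\lambda}&=\prod_{i}\prod_{a\neq a'}(w_{i,a}-w_{i,a'})^{\max\{0,\,\lambda_{i,a}-\lambda_{i,a'}\}},
&\mcV(\lambda)&=\sum_{i}\sum_{a<a'}|\lambda_{i,a}-\lambda_{i,a'}|,
\end{align*}
where $\chi$ runs over the weights of $\mathbf{N}_{b}$ with multiplicity.
When $G$ is a torus, $\mcS$ is the slack function of \cite{Bro26a}.
Let $P_{\lambda}(t)$ be the Hilbert series of $\CC[w]^{W_{\lambda}}$.
It is the product, over all $i$ and all $l\in\ZZ$, of $\prod_{j=1}^{\mu}(1-t^{j})^{-1}$, where $\mu$ is the number of entries of $\lambda_{i}$ equal to $l$.

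For a single factor $\GL_{n}$, define rational functions $u_{0},\ldots,u_{2n}$ of $(w,y)$ by
\begin{equation}
\label{eqn:QR}
Q(z)=\sum_{a=0}^{n}u_{2a}z^{a}=\prod_{a=1}^{n}(z-w_{a}),\qquad
R(z)=\sum_{a=0}^{n-1}u_{2a+1}z^{a},\qquad R(w_{a})=y_{a}.
\end{equation}
Thus $u_{2n}=1$, and the resultant of $Q$ and $R$ is $\Res=y_{1}\cdots y_{n}$.
Put $\mcP_{n}=\CC[u_{0},\ldots,u_{2n-1},\Res^{-1}]$ and $\mcP=\bigotimes_{i}\mcP_{n_{i}}$.

\begin{theorem}[Braverman--Finkelberg--Nakajima]
\label{thm:BFN}
Let $\widetilde{A}=\bigoplus_{\kappa\in\ZZ^{B}}\widetilde{A}_{\kappa}$ be the Coulomb branch algebra of $(G\times F,\mathbf{N})$.
It embeds as a $\CC[m_{b}]$-subalgebra of $\mcP[m_{b},q_{b}^{\pm1}]$, and it equals $\mcP$ when $B$ is empty.
It is graded by $\deg w_{i,a}=\deg m_{b}=1$ and $\deg y_{i,a}=\deg q_{b}=0$.
Moreover:
\begin{enumerate}[(i)]
\item each $f\in\widetilde{A}_{\kappa}$ has the form $q^{\kappa}\sum_{\lambda}f_{\lambda}y^{\lambda}$, where $f_{\lambda}\in e_{\lambda,\kappa}\,\mcK[m_{b}]$;
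\item $\widetilde{A}_{\kappa}$ has a homogeneous $\CC[m_{b}]$-basis $\{\mathsf{M}_{\lambda,g}\}$, where $\lambda\in\Lambda^{+}$ and $g$ runs over a homogeneous basis of $\CC[w]^{W_{\lambda}}$. Only monomials $y^{\mu}$ with $\mu\in\Conv(W\lambda)$ occur in $\mathsf{M}_{\lambda,g}$, and the coefficient of $q^{\kappa}y^{\lambda}$ is $\pm g\,e_{\lambda,\kappa}/v_{\lambda}$.
\end{enumerate}
\end{theorem}

The embedding and (i) are the abelianisation of \cite[\S\S4--5]{BFN18}; see also \cite[Appendix~A]{BFN19}.
The basis in (ii) comes from the Schubert stratification of the affine Grassmannian \cite[\S\S2, 6]{BFN18}.
For the description of $\mcP$, see \cite{BFM05} and \cite[Theorem~3.1]{BFN19}.

Let $A$ be obtained from $\widetilde{A}$ by setting all the masses to zero, and let $\widehat{A}$ be obtained by setting them all equal to one variable $m$.
The \textbf{Coulomb branch} is $M_{0}=\Spec A_{0}$.
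Its \textbf{partial resolution} and the \textbf{mass deformation} of that partial resolution are
\[
M_{\kappa}=\Proj\bigoplus\nolimits_{k\geq0}A_{k\kappa},\qquad
\widehat{M}_{\kappa}=\Proj\bigoplus\nolimits_{k\geq0}\widehat{A}_{k\kappa}.
\]
The degree and the residual weight $|\lambda|$ define an action of $(\CC^{\ast})^{s+1}$, and \emph{equivariant} will always refer to this action.
Recording the two gradings by $t$ and $\tau$, part (ii) gives \eqref{eqn:monopole}.
We read characters coefficientwise, allowing the value $\infty$.

The embedding persists for $\widehat{A}$, and also for $A$ if $\mathbf{N}$ has no zero weight, because the coefficients in (ii) remain non-zero.
We omit the factor $q^{\kappa}$ and call $\supp f=\{\lambda\mid f_{\lambda}\neq0\}$ the \textbf{support} of $f$.
For a $W$-invariant polytope $\Omega\subset\RR^{r}$, the notation $A_{\kappa}(\Omega)$, $\widehat{A}_{\kappa}(\Omega)$, or $\mcP(\Omega)$ means the subspace of elements supported in $\Omega$.

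\begin{lemma}
\label{lem:truncated}
If $\mathbf{N}$ has no zero weight, then the character of $A_{\kappa}(\Omega)$ is the part of \eqref{eqn:monopole} indexed by $\Lambda^{+}\cap\Omega$.
For any $\mathbf{N}$, the character of $\widehat{A}_{\kappa}(\Omega)$ is that partial sum divided by $1-t$.
In particular, these spaces are finite-dimensional in each degree.
\end{lemma}

\begin{proof}
Expand an element in the basis $\mathsf{M}_{\lambda,g}$.
If some $\lambda\notin\Omega$ occurs, choose one that is maximal in the dominance order.
It is then maximal among all those that occur, so it lies in the support by Theorem~\ref{thm:BFN}(ii).
Hence the elements supported in $\Omega$ are exactly the combinations of the $\mathsf{M}_{\lambda,g}$ with $\lambda\in\Omega$.
\end{proof}

\subsection{Quivers}

In a \textbf{quiver gauge theory}, each summand $\mathbf{N}_{b}$ is either $\Hom(\CC^{n_{j}},\CC^{n_{i}})$, for an arrow $b:j\to i$, or $\CC^{n_{i}}$, for a framing $b$ at $i$.
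Multiple arrows, multiple framings, and loops are allowed.
Reversing an arrow gives an isomorphic algebra, with the sign of $\kappa_{b}$ changed and the degree shifted by a linear function of the other gradings \cite[\S6]{BFN18}.
When there are no loops, we therefore orient the quiver so that \emph{every arrow $j\to i$ has $j>i$}.

Let $\mcM_{i}(\lambda,\kappa)$ be the multiset of the numbers $\lambda_{j,a}-\kappa_{b}$, for arrows $b:j\to i$ and $1\leq a\leq n_{j}$, and $-\kappa_{b}$, for framings $b$ at $i$.
Let $\Psi_{i,p}(\lambda,\kappa)$ be the sum of its $p$ largest elements.
Then
\begin{equation}
\label{eqn:legendre}
\mcS(\lambda,\kappa)=\sum_{i,a}\sigma_{i}(\lambda_{i,a}),\qquad
\sigma_{i}(l):=\sum_{\mu\in\mcM_{i}}\max\{0,\,\mu-l\}=\max_{0\leq p\leq\#\mcM_{i}}\bigl(\Psi_{i,p}-pl\bigr).
\end{equation}

\section{The Monopole Cone}
\label{sec:cone}

Once the dressing factors are expanded, the monopole formula becomes a sum over multisets of points of $\ZZ^{2}$, one multiset for each vertex.
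In this section, we straighten the set of such multisets into a lattice.

\subsection{Solitons}

Fix $n$.
Call a subset of $\{1,\ldots,2n-1\}$ \emph{sparse} if it contains no two consecutive integers.
For $c\in\RR^{2n}$ and $0\leq j\leq n$, let $E_{j}(c)$ be the minimum of $\sum_{h\in I}c_{h}$ over sparse sets $I$ of size $j$, so that $\lambda_{j}(c)=E_{j}(c)-E_{j-1}(c)$.
Put
\[
|c|=E_{n}(c)=\sum_{a=0}^{n-1}c_{2a+1},\qquad
d(c)=\sum_{a=0}^{n-1}\bigl((n-a)c_{2a}-a\,c_{2a+1}\bigr),\qquad
\one=(0,1,\ldots,1).
\]
By \eqref{eqn:QR}, the monomial $u^{c}$ has residual weight $|c|$ and degree $d(c)$.

The bijection below is the one from box--ball theory mentioned in the introduction.
We prove it in the form we need, in which lengths and riggings may be negative.

\begin{proposition}
\label{prop:solitons}
There is a bijection between $\ZZ^{2n}$ and the set of multisets $\{(l_{1},k_{1}),\ldots,(l_{n},k_{n})\}$ of points of $\ZZ^{2}$ under which, if $l_{1}\leq\cdots\leq l_{n}$, then
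\begin{equation}
\label{eqn:solitons}
\lambda_{a}(c)=l_{a},\qquad
\Phi_{p}(c)=\min_{a}(k_{a}+p\,l_{a})\quad(p\geq0),\qquad
d(c)=\sum_{a}k_{a}-\sum_{a<a'}|l_{a}-l_{a'}|.
\end{equation}
\end{proposition}

We call $(l_{a},k_{a})$ a \textbf{soliton} of $c$, with \textbf{length} $l_{a}$ and \textbf{rigging} $k_{a}$.

\begin{proof}
We use induction on $n$.
The empty vector has no solitons, and we give it $d=0$ and $\Phi_{p}=\infty$.

Given $c$, put $l=\min_{h\geq1}c_{h}$, and let $b_{0}\leq\cdots\leq b_{2n-1}$ be the partial sums of $c-l\one$.
Delete pairs of equal terms from this sequence for as long as possible, and let $k_{1},\ldots,k_{\mu}$ be the values of the deleted pairs, so that $\mu\geq1$.
The remaining terms are the partial sums of a vector $c'\in\ZZ^{2(n-\mu)}$ with $c'_{h}\geq1$ for $h\geq1$.
The solitons of $c$ are defined to be $(l,k_{1}),\ldots,(l,k_{\mu})$, together with the solitons of $c'$ with their lengths increased by $l$.
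By induction, the least length of a vector is its least entry of positive index, so the possible vectors $c'$ correspond exactly to the multisets with all lengths positive.
Any multiset of pairs can be reinserted, in a unique way, so the construction is a bijection.

Adding $\one$ to $c$ raises all lengths by one and preserves the riggings.
It also raises $E_{j}$ by $j$ and $\Phi_{p}$ by $p$, and it preserves $d$.
To prove \eqref{eqn:solitons}, we may therefore take $l=0$.
Let $h\geq1$ be the first index with $c_{h}=0$, and put $k=b_{h-1}=b_{h}$.
Deleting these two partial sums gives a vector $\bar{c}\in\ZZ^{2n-2}$ whose solitons are those of $c$ with one copy of $(0,k)$ removed.
Explicitly, $\bar{c}$ is obtained by merging $c_{h-1},c_{h},c_{h+1}$ into their sum, or by dropping the last two entries if $h=2n-1$.
By induction, it suffices to show that
\begin{equation}
\label{eqn:recursion}
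E_{j}(c)=E_{j-1}(\bar{c})\quad(j\geq1),\qquad
\Phi_{p}(c)=\min\{k,\Phi_{p}(\bar{c})\},\qquad
d(c)=d(\bar{c})+k-|\bar{c}|.
\end{equation}

For the first identity, consider a non-empty sparse set that omits $h$ and at least one of $h\pm1$.
We can exchange one of its elements for $h$, keeping it sparse and without increasing the sum.
The minimum is thus attained on a set that contains $h$ or contains both of $h\pm1$.
Such sets correspond, with equal sums, to the sparse sets of size $j-1$ for $\bar{c}$; those of the second kind correspond to the sets that use the merged entry.

The second identity is immediate for $p=0$.
For $p\geq1$, write $\ell_{p,i}(c)=b_{i}+(p-i)c_{i}$.
The forms with $i\leq h-2$ take equal values on $c$ and $\bar{c}$, and those with $h-1\leq i\leq p$ are at least $k$ on either vector.
Hence $\min\{k,\Phi_{p}(c)\}=\min\{k,\Phi_{p}(\bar{c})\}$.
Taking $i=\min(p,h)$ gives $\Phi_{p}(c)\leq b_{i}\leq k$, as required.

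Finally, $d(c)=b_{0}+b_{2}+\cdots+b_{2n-2}-(n-1)|c|$.
The deletion lowers $\sum_{a}b_{2a}$ by $k$, and $|c|=|\bar{c}|$ by the first identity.
This gives the third.
\end{proof}

For the group $G$, we write $c=(c_{i})_{i}\in\RR^{2r}$, $\lambda(c)=(\lambda(c_{i}))_{i}$, $|c|=(|c_{i}|)_{i}$, and $d(c)=\sum_{i}d(c_{i})$.

\begin{lemma}
\label{lem:convex}
Let $\psi(\lambda,\kappa)$ be a maximum of finitely many integral linear forms, and suppose that it is $W$-invariant in $\lambda$.
Then $\psi(\lambda(c),\kappa)$ is a maximum of finitely many integral linear forms in $(c,\kappa)$, none of which involves the coordinates $c_{i,0}$.
\end{lemma}

\begin{proof}
It suffices to treat $\psi(\lambda)=\max_{\pi\in W}\langle\eta,\pi\lambda\rangle$ for a single vertex, where $\eta_{1}\leq\cdots\leq\eta_{n}$ are integers.
The entries of $\lambda(c)$ are non-decreasing, by Proposition~\ref{prop:solitons} for integral $c$ and by homogeneity and continuity in general.
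Therefore
\[
\psi(\lambda(c))=\sum_{a}\eta_{a}\lambda_{a}(c)=\eta_{n}|c|+\sum_{j<n}(\eta_{j+1}-\eta_{j})\bigl(-E_{j}(c)\bigr),
\]
and each $-E_{j}$ is a maximum of linear forms of the required kind.
\end{proof}

\subsection{The Lattice-Point Character}

\begin{definition}
The \textbf{monopole cone} of a quiver gauge theory is
\[
\Gamma=\bigl\{(c,\kappa)\in\RR^{2r}\times\RR^{B}\ \big|\ \Phi_{p}(c_{i})\geq\Psi_{i,p}(\lambda(c),\kappa)\text{ for all $i$ and all }0\leq p\leq\#\mcM_{i}\bigr\}.
\]
\end{definition}

\begin{theorem}
\label{thm:count}
For every quiver gauge theory, $\Gamma$ is a convex rational polyhedral cone.
For all $\kappa\in\ZZ^{B}$ and $\lambda\in\Lambda^{+}$, we have
\begin{equation}
\label{eqn:refined}
\sum_{c\in\Gamma(\kappa)\cap\ZZ^{2r},\ \lambda(c)=\lambda}t^{d(c)}=t^{\mcS(\lambda,\kappa)-\mcV(\lambda)}P_{\lambda}(t).
\end{equation}
Consequently, $\ch A_{\kappa}=\sum_{c\in\Gamma(\kappa)\cap\ZZ^{2r}}\tau^{|c|}t^{d(c)}$.
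\end{theorem}

\begin{proof}
In each defining inequality, the left side is a minimum of integral linear forms, and the right side is a maximum of such forms by Lemma~\ref{lem:convex}.
This proves the first claim.

Fix $\lambda$.
By \eqref{eqn:solitons} and \eqref{eqn:legendre}, a lattice point $c$ with $\lambda(c)=\lambda$ lies in $\Gamma(\kappa)$ if and only if every soliton $(l,k)$ of every $c_{i}$ satisfies $k\geq\sigma_{i}(l)$.
Such a point is thus specified by choosing, for each $i$ and $l$, a multiset of non-negative integers $k-\sigma_{i}(l)$, whose size is the multiplicity of $l$ in $\lambda_{i}$.
These choices, weighted by their total, have generating function $P_{\lambda}(t)$.
By the same two equations, $d(c)$ is that total plus $\mcS(\lambda,\kappa)-\mcV(\lambda)$.
This proves \eqref{eqn:refined}, and the last claim follows from \eqref{eqn:monopole}.
\end{proof}

When $B$ is empty, the cone is $C=\{c\mid c_{i,0}\geq0\text{ for all }i\}$.

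\section{Leading Exponents in the Pure Gauge Theory}
\label{sec:pure}

We now realise the vector $c$ as the leading exponent of an element of $\mcP$.
The functions $E_{j}$ will bound the vanishing of that element where $Q$ and $R$ have $j$ common roots.
The functions $\Phi_{p}$ will bound its vanishing as a root of $Q$ tends to the origin.

\subsection{The Valuation}

Put $\omega(c)=-\sum_{i,k}(2n_{i}-k)^{2}c_{i,k}$.
Order $\ZZ^{2r}$ by comparing the tuples
\[
\bigl(d(c_{1}),\ldots,d(c_{s}),\ \omega(c),\ c\bigr)
\]
lexicographically.
For a non-zero polynomial $f$ in the variables $u_{i,k}$, let $\lead f\in\ZZ^{2r}$ be the greatest exponent that occurs, and extend this to rational functions by $\lead(f/g)=\lead f-\lead g$.
The number of values of $\lead$ on a finite-dimensional space of rational functions equals the dimension of that space.

For one vertex, $\Res$ is, up to sign, the Hurwitz determinant $\det(u_{2j-i})_{1\leq i,j\leq2n-1}$, where $u_{k}=0$ unless $0\leq k\leq2n$.
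All its terms have degree zero, and the term of a permutation $\pi$ has $\omega$-weight $4\sum_{i}i\pi(i)$ plus a constant.
The diagonal term is therefore the greatest, and $\lead\Res=\one$.
In particular, $\lead f\in C$ for all non-zero $f\in\mcP$.

\subsection{Common Roots}

\begin{lemma}
\label{lem:roots}
Let $\nu\in\ZZ^{n}$ have non-decreasing entries.
If $0\neq f\in\mcP_{n}$ is supported in $\Conv(W\nu)$, then $\lambda(\lead f)\in\Conv(W\nu)$.
\end{lemma}

\begin{proof}
After passing to the component of top degree and multiplying by a power of $\Res$, we may assume that $f$ is a homogeneous polynomial.
Put $c=\lead f$.
Then $|c|=|\nu|$, so it remains to show that $\sum_{h\in I}c_{h}\geq\nu_{1}+\cdots+\nu_{j}=:a$ for every sparse set $I$ of size $j$.

Where $Q$ has distinct roots, $(w,y)$ are local coordinates, and the hypothesis shows that $f$ vanishes to order at least $a$ wherever $j$ of the $y$-coordinates vanish.
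By semicontinuity, $f$ vanishes to order at least $a$ at every pair $(Q,R)$ with $j$ distinct common roots.

Substitute $u_{k}=\epsilon^{(2n-k)^{2}}g_{k}$, with $g_{2n}=1$, and divide $f$ by the lowest power of $\epsilon$ that appears.
This gives polynomials $f_{\epsilon}(g)$ that converge, as $\epsilon\to0$, to the part $f_{0}$ of $f$ of greatest $\omega$-weight.
The monomial $g^{c}$ occurs in $f_{0}$.

Fix non-zero values of the $g_{k}$ with $k\notin I$.
For $h\in I$, we look for a common root of the form $z=\epsilon^{4(2n-h)}\zeta_{h}$.
The power of $\epsilon$ in $u_{k}z^{\lfloor k/2\rfloor}$ is then $(k-h)^{2}$, plus a constant that depends only on $h$ and the parity of $k$.
After division by powers of $\epsilon$ and $\zeta_{h}$, the two equations $Q(z)=R(z)=0$ become
\[
g_{h}+O(\epsilon)=0,\qquad g_{h-1}+g_{h+1}\zeta_{h}+O(\epsilon)=0.
\]
Since $I$ is sparse, $g_{h-1}$ and $g_{h+1}$ are among the fixed non-zero values.
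At $\epsilon=0$, this system in the unknowns $(g_{h},\zeta_{h})_{h\in I}$ has the non-degenerate solution $g_{h}=0$, $\zeta_{h}=-g_{h-1}/g_{h+1}$.
By the implicit function theorem, the solution persists for small $\epsilon$.
The resulting $j$ common roots have different orders in $\epsilon$, so they are distinct.

Thus $f_{\epsilon}$ vanishes to order at least $a$ at points that converge to an arbitrarily chosen general point of the subspace $\{g_{h}=0\text{ for }h\in I\}$.
Hence $f_{0}$ vanishes to order at least $a$ along this coordinate subspace, and so does each of its monomials.
\end{proof}

\begin{proposition}
\label{prop:basis}
The algebra $\mcP$ has a homogeneous basis $\theta_{c}=\bigotimes_{i}\theta_{c_{i}}$, indexed by $c\in C\cap\ZZ^{2r}$, with $\lead\theta_{c}=c$ and the following property: if $\theta_{c}$ occurs in the expansion of $f\in\mcP$, then $\lambda(c)\in\Conv(\supp f)$.
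In particular, $\lambda(\lead f)\in\Conv(\supp f)$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:truncated} and \eqref{eqn:refined}, both with $B$ empty, the dimension of $\mcP(\Omega)$ in each degree equals the number of lattice points $c\in C$ of that degree with $\lambda(c)\in\Omega$.
For one vertex and $\Omega=\Conv(W\nu)$, Lemma~\ref{lem:roots} shows that the leading exponents of $\mcP_{n}(\Omega)$ lie among these points, so they exhaust them.
We can therefore choose a homogeneous $\theta_{c}$ with leading exponent $c$ and support in $\Conv(W\lambda(c))$.

For $G$, take tensor products of these elements.
Given any $W$-invariant polytope $\Omega$, the $\theta_{c}$ with $\lambda(c)\in\Omega$ are linearly independent elements of $\mcP(\Omega)$, and they span it by the same count.
Now take $\Omega=\Conv(\supp f)$.
\end{proof}

\subsection{A Root at the Origin}

For $f=\sum_{\lambda}f_{\lambda}y^{\lambda}\in\mcP_{n}$ and an integer $p\geq0$, define
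\[
\nu_{p}(f)=\min_{\lambda}\bigl(\ord_{w_{1}=0}f_{\lambda}+p\lambda_{1}\bigr),\qquad\nu_{p}(0)=\infty.
\]

\begin{lemma}
\label{lem:routh}
Every non-zero $f\in\mcP_{n}$ satisfies $\Phi_{p}(\lead f)\geq\nu_{p}(f)$.
\end{lemma}

\begin{proof}
Multiplication by $\Res$ raises both sides by $p$, so we may assume that $f$ is a polynomial.
Put $a=\nu_{p}(f)$.
The substitution $y_{j}=w_{j}^{p}y_{j}'$ turns $f$ into the polynomial $f(Q,\,z^{p}R'\bmod Q)$ in the coefficients of $Q$ and $R'$.
Since $(w,y')$ are local coordinates at a general point of the hyperplane $Q(0)=0$, we obtain
\begin{equation}
\label{eqn:divisible}
Q(0)^{a}\ \text{ divides }\ f(Q,\,z^{p}R'\bmod Q).
\end{equation}
This settles the case $p=0$.
Otherwise, fix $1\leq h\leq\min(p,2n-1)$.
We will construct coordinates in which \eqref{eqn:divisible} yields $\ell_{p,h}(\lead f)\geq a$, by running Routh's algorithm \cite[Chapter~XV]{Gan59} from both ends.

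Consider a sequence $(g_{i},\ldots,g_{j})$ of rational functions with $\lead g_{k}=\lead u_{k}$.
Extend it by zero, and associate with it the polynomials $U=\sum_{k}g_{i+2k}z^{k}$ and $V=\sum_{k}g_{i+1+2k}z^{k}$.
There are two ways to shorten the sequence.
\begin{itemize}
\item A \emph{left move} has multiplier $\alpha=g_{i}/g_{i+1}$. It replaces $g_{k}$ by $g_{k}-\alpha g_{k+1}$ for $k\equiv i\pmod 2$ and discards the first entry. The new pair is $(V,(U-\alpha V)/z)$.
\item A \emph{right move} has multiplier $\beta=g_{j}/g_{j-1}$. It replaces $g_{k}$ by $g_{k}-\beta g_{k-1}$ for $k\equiv j\pmod 2$ and discards the last entry. The new pair is $(U-\beta zV,V)$ if $j\equiv i\pmod 2$, and $(U,V-\beta U)$ otherwise.
\end{itemize}
The difference $\deg u_{k}-\deg u_{k+1}$ depends only on the parity of $k$, and the $\omega$-weight of $u_{k}$ is strictly concave in $k$.
Each correction to a surviving entry therefore has the same degree as that entry and a smaller $\omega$-weight, so the leading exponents are preserved.
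Neither move alters the entries at the two ends of the shortened sequence.

Starting from $(u_{0},\ldots,u_{2n})$, make $h-1$ left moves and then $2n-h-1$ right moves.
Only the entries with indices $h-1$, $h$, $h+1$ remain.
Let $x_{k}$ be the value of the $k$-th entry just before the move that discards it, or its final value if it remains.
Then $\lead x_{k}=\lead u_{k}$, with $x_{0}=u_{0}$ and $x_{2n}=1$.
The multipliers are $x_{k}/x_{k+1}$ for $k\leq h-2$, and $x_{k}/x_{k-1}$ for $k\geq h+2$.
Undoing the moves gives
\begin{equation}
\label{eqn:transfer}
\begin{pmatrix}Q\\R\end{pmatrix}=T(z)\begin{pmatrix}x_{h-1}+x_{h+1}z\\x_{h}\end{pmatrix},
\end{equation}
where $T$ is a product of $h-1$ matrices $\left(\begin{smallmatrix}\alpha&z\\1&0\end{smallmatrix}\right)$ and of matrices $\left(\begin{smallmatrix}1&\beta z\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\\beta&1\end{smallmatrix}\right)$.
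Hence $\det T=\pm z^{h-1}$, and $T_{11}(0)$ is the product of the left multipliers.
By \eqref{eqn:transfer}, $f$ is a Laurent polynomial in $x_{0},\ldots,x_{2n-1}$.
Since $\lead x^{c}=c$, the exponent $\lead f$ occurs in this Laurent polynomial.

Choose arbitrary constants $\gamma_{0},\ldots,\gamma_{2n-1}\in\CC^{\ast}$, and consider the arc
\[
x_{k}=\gamma_{k}\epsilon\quad(k<h),\qquad x_{h}=\gamma_{h}\epsilon^{p-h+1},\qquad x_{k}=\gamma_{k}\quad(h<k<2n).
\]
Along it, $x^{c}=\gamma^{c}\epsilon^{\ell_{p,h}(c)}$, and $T$ does not depend on $\epsilon$.
At $\epsilon=0$, we have $Q=x_{h+1}zT_{11}(z)$, which has a simple root at the origin.
So $Q=(z-w(\epsilon))Q_{1}$, with $w$ and $Q_{1}$ holomorphic in $\epsilon$ and $Q_{1}(0)$ a unit.
As $Q(0)=\gamma_{0}\epsilon$, the root $w(\epsilon)$ has order one.
By \eqref{eqn:transfer},
\[
T_{11}R-T_{21}Q=\pm z^{h-1}x_{h},
\]
so $R(w(\epsilon))$ has order $(h-1)+(p-h+1)=p$.

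Thus $R(w)/w^{p}$ is holomorphic in $\epsilon$, while $z$ is invertible modulo $Q_{1}$.
The Chinese remainder theorem gives $R=z^{p}R'\bmod Q$ with $R'$ holomorphic in $\epsilon$.
By \eqref{eqn:divisible}, $f$ is divisible by $\epsilon^{a}$ along the arc.
Since the $\gamma_{k}$ are arbitrary, every monomial $x^{c}$ of $f$ satisfies $\ell_{p,h}(c)\geq a$.
This applies in particular to $c=\lead f$.
\end{proof}

\section{Toric Degenerations and Quantisation}
\label{sec:degenerations}

The inequalities of Section~\ref{sec:pure} confine the leading exponents of monopole operators to the monopole cone, and the count of Section~\ref{sec:cone} then shows that they fill it.
By a \textbf{degeneration} of a graded algebra, we mean a flat, finitely generated, graded family over the affine line whose fibres away from the origin are isomorphic to that algebra.

\subsection{Quivers without Loops}

\begin{proposition}
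\label{prop:values}
Suppose that the quiver has no loops.
For every $\kappa\in\ZZ^{B}$ and every $W$-invariant polytope $\Omega$, the leading exponents of $A_{\kappa}(\Omega)$ are exactly the lattice points $c\in\Gamma(\kappa)$ with $\lambda(c)\in\Omega$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:truncated} and \eqref{eqn:refined}, the two sets have the same finite cardinality in each degree.
In view of Proposition~\ref{prop:basis}, it is enough to show that $\lead f\in\Gamma(\kappa)$ for every non-zero $f\in A_{\kappa}$.

The rings $\mcK$ and $\mcP$ are graded by $\ZZ^{s}$, using the degree at each vertex separately.
Let $\bar{f}\in\mcP$ be the component of $f$ of lexicographically greatest multidegree, so that $\lead\bar{f}=\lead f$.
For an arrow $j\to i$, the greatest component of the weight $w_{i,a}-w_{j,a'}$ is $w_{i,a}$, because $i<j$.
Each coefficient $\bar{f}_{\lambda}$ is either zero or the greatest component of $f_{\lambda}$.
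Theorem~\ref{thm:BFN}(i) therefore gives
\begin{equation}
\label{eqn:monomial}
\bar{f}_{\lambda}\in\Bigl(\prod\nolimits_{i,a}w_{i,a}^{\sigma_{i}(\lambda_{i,a})}\Bigr)\mcK.
\end{equation}

Fix $i$ and $p$, and use primes for the data at the vertices other than $i$.
As there are no loops, $\Psi_{i,p}(\lambda,\kappa)=:\psi(\lambda')$ depends only on $\lambda'$.
Write $\bar{f}=\sum_{c'}g_{c'}\otimes\theta_{c'}$ with $g_{c'}\in\mcP_{n_{i}}$.
We claim that
\begin{equation}
\label{eqn:claim}
\nu_{p}(g_{c'})\geq\psi(\lambda(c'))\qquad\text{for every }c'.
\end{equation}
Fix $c'$, put $a=\psi(\lambda(c'))$, and let $V=\{g\in\mcP_{n_{i}}\mid\nu_{p}(g)\geq a\}$.
If $\psi(\lambda')\geq a$, then $\sigma_{i}(l)+pl\geq a$ for all $l$ by \eqref{eqn:legendre}.
In that case, \eqref{eqn:monomial} shows that the coefficient of $y^{\lambda'}$ in $\bar{f}$ lies in $V\otimes\mcK'$.
Hence, if $\varphi$ is a linear functional on $\mcP_{n_{i}}$ that kills $V$, then $(\varphi\otimes1)\bar{f}\in\mcP'$ is supported in the convex set $\{\psi\leq a-1\}$.
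By Proposition~\ref{prop:basis}, $\theta_{c'}$ does not occur in it, which means that $\varphi(g_{c'})=0$.
So $g_{c'}\in V$, proving \eqref{eqn:claim}.

The non-zero summands of $\bar{f}$ have distinct leading exponents, so $\lead f=(\lead g_{c'},c')$ for some $c'$.
Writing $c=\lead f$, Lemma~\ref{lem:routh} and \eqref{eqn:claim} give $\Phi_{p}(c_{i})\geq\Psi_{i,p}(\lambda(c),\kappa)$, as required.
\end{proof}

We pass from exponents to degenerations by a standard argument; compare \cite{Cal02,And13}.

\begin{lemma}
\label{lem:degeneration}
Let $S$ be an algebra of rational functions, with $\lead$ defined by an additive total order on the lattice of exponents.
Suppose that $S$ is graded by some linear functions of the exponents, and that one of these gradings is non-negative, with finite-dimensional pieces and $S_{0}=\CC$.
If $\Sigma=\lead(S\setminus0)$ is finitely generated, then $S$ degenerates to $\CC[\Sigma]$, compatibly with the gradings.
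Any finitely many homogeneous elements of $S$ can be extended over the family so as to specialise to their leading monomials.
\end{lemma}

\begin{proof}
Choose finitely many homogeneous elements, including the given ones, whose leading exponents generate $\Sigma$, and scale their leading coefficients to $1$.
Repeated subtraction of leading terms terminates in each graded piece, so these elements generate $S$.
For the same reason, each of a finite set of binomials generating the ideal of $\CC[\Sigma]$ extends to a homogeneous relation in $S$, by adding monomials with smaller leading exponents.
Choose an integral linear form that respects these finitely many strict inequalities, and use it to weight the generators.
The initial ideal of the relations of $S$ then contains the ideal of $\CC[\Sigma]$.
The two have the same Hilbert function, so they are equal, and the associated Gr\"obner family is the required degeneration.
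\end{proof}

\begin{theorem}
\label{thm:main}
For a quiver gauge theory without loops and any flux $\kappa$, the algebra $\bigoplus_{k\geq0}A_{k\kappa}$ degenerates equivariantly to the normal semigroup algebra of
\[
\Sigma=\{(c,k)\in\ZZ^{2r}\times\ZZ_{\geq0}\mid(c,k\kappa)\in\Gamma\}.
\]
Thus $M_{\kappa}$ degenerates to the toric variety of the polyhedron $\Gamma(\kappa)$.
The Coulomb branch $M_{0}$ degenerates to a normal Gorenstein affine toric variety.
\end{theorem}

\begin{proof}
The graded pieces may be infinite-dimensional, so we first bound the supports.
Put $\Omega_{j}=[-j,j]^{r}$, and form the algebra $S=\bigoplus_{k,j\geq0}A_{k\kappa}(\Omega_{j})\,q^{k}\zeta^{j}$ with new variables $q$ and $\zeta$.
Degrees in $A_{k\kappa}(\Omega_{j})$ are bounded below by a fixed multiple of $-j$, and $A_{0}(\Omega_{0})=\CC[w]^{W}$.
Adding a large multiple of $k+j$ to the degree therefore gives a grading of the kind required in Lemma~\ref{lem:degeneration}.

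By Proposition~\ref{prop:values}, the leading exponents of $S$ form the semigroup
\[
\Sigma^{\sharp}=\{(c,k,j)\mid(c,k)\in\Sigma,\ j\geq\max\nolimits_{i,a}|\lambda_{a}(c_{i})|\}.
\]
By Theorem~\ref{thm:count} and Lemma~\ref{lem:convex}, both $\Sigma$ and $\Sigma^{\sharp}$ consist of all the lattice points of rational polyhedral cones, so they are normal and finitely generated.
Hence $S$ degenerates to $\CC[\Sigma^{\sharp}]$, with $\zeta$ extended over the family.
Every fibre is a domain in which $\zeta-1\neq0$, so the family remains flat after we set $\zeta=1$.
Its general and special fibres then become $\bigoplus_{k}A_{k\kappa}$ and $\CC[\Sigma]$.

Finally, let $c^{\ast}$ have $c^{\ast}_{i,0}=1$ for all $i$ and all other entries zero.
By \eqref{eqn:Phi} and Lemma~\ref{lem:convex}, the cone $\Gamma(0)$ is cut out by integral linear forms that all take the value $1$ at $c^{\ast}$.
Its interior lattice points are therefore the translates by $c^{\ast}$ of its lattice points, which is the criterion for the Gorenstein property \cite[Theorem~6.3.5]{BH93}.
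\end{proof}

\subsection{Cut Spaces}

We continue to assume that there are no loops.
Suppose that an integer $e\geq1$ and a vector $\xi\in\ZZ^{s}$ satisfy
\[
e\bigl(\mcS(\lambda,0)-\mcV(\lambda)\bigr)+\langle\xi,|\lambda|\rangle>0\qquad\text{for all non-zero }\lambda\in\Lambda.
\]
This says that the circle action with weights $\delta(c)=e\,d(c)+\langle\xi,|c|\rangle$ contracts $M_{0}$ to a point.
Such an action exists for every good or ugly theory.
For $D\in\ZZ$, let $F_{D}A_{\kappa}$ be the sum of the weight spaces of weight at most $D$.
As in \cite[\S7.1]{Bro26a}, the \textbf{algebraic cut} at level $D$ is
\[
M_{\kappa}^{\leq D}=\Proj\bigoplus\nolimits_{k\geq0}F_{kD}A_{k\kappa},
\]
and we put $\Delta_{\kappa}^{\leq D}=\{c\in\Gamma(\kappa)\mid\delta(c)\leq D\}$.

\begin{corollary}
\label{cor:cut}
The set $\Delta_{\kappa}^{\leq D}$ is a rational polytope.
Whenever it is non-empty, the cut $M_{\kappa}^{\leq D}$ degenerates equivariantly to its toric variety, $H^{j}(M_{\kappa}^{\leq D};\mcO(1))=0$ for $j>0$, and
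\[
\ch H^{0}(M_{\kappa}^{\leq D};\mcO(1))=\ch F_{D}A_{\kappa}=\sum_{c\in\Delta_{\kappa}^{\leq D}\cap\ZZ^{2r}}\tau^{|c|}t^{d(c)}.
\]
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:count}, $\delta$ is positive on the non-zero lattice points of the recession cone $\Gamma(0)$, so $\Delta_{\kappa}^{\leq D}$ is bounded.
By Proposition~\ref{prop:values}, the leading exponents of $S=\bigoplus_{k}F_{kD}A_{k\kappa}\,q^{k}$ are the lattice points of the cone over this polytope.
Lemma~\ref{lem:degeneration}, applied with the grading by $k$, gives the degeneration.

The special fibre is Cohen--Macaulay and its canonical module lies in positive degrees \cite[Theorem~6.3.5]{BH93}.
Its local cohomology at the irrelevant ideal therefore vanishes in degrees $k\geq0$.
By semicontinuity, the same holds for $S$.
This says that $H^{0}(\mcO(k))=S_{k}$ and $H^{j}(\mcO(k))=0$ for $j>0$ and $k\geq0$.
\end{proof}

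\subsection{Arbitrary Matter}

Now let $\mathbf{N}$ be any representation of $G=\prod_{i}\GL_{n_{i}}$.
By Lemma~\ref{lem:convex}, the function $\mcS(\lambda(c),\kappa)$ is convex and piecewise linear, so its epigraph
\[
\widehat{\Gamma}=\{(c,j,\kappa)\mid c\in C,\ j\geq\mcS(\lambda(c),\kappa)\}
\]
is a rational polyhedral cone.

\begin{theorem}
\label{thm:matter}
For every representation $\mathbf{N}$ and every flux $\kappa$, we have
\begin{equation}
\label{eqn:slack}
\ch A_{\kappa}=\sum_{c\in C\cap\ZZ^{2r}}\tau^{|c|}\,t^{d(c)+\mcS(\lambda(c),\kappa)}.
\end{equation}
The mass deformation $\widehat{M}_{\kappa}$ degenerates equivariantly to the normal toric variety of the slice $\widehat{\Gamma}(\kappa)$.
Its divisor $M_{\kappa}=\{m=0\}$ degenerates to the reduced union of the toric divisors whose facets make up the graph of $\mcS(\lambda(c),\kappa)$.
\end{theorem}

\begin{proof}
Take \eqref{eqn:refined} with $B$ empty, multiply by $\tau^{|\lambda|}t^{\mcS(\lambda,\kappa)}$, and sum over $\lambda$.
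This gives \eqref{eqn:slack}.

Extend $\lead$ to $\mcP[m]$ by comparing the exponents of $m$ first.
Let $0\neq f\in\widehat{A}_{\kappa}(\Omega)$ have degree $j$ in $m$, and let $\bar{f}\in\mcP$ be the coefficient of $m^{j}$.
Then $\lead f=(c,j)$, where $c=\lead\bar{f}$.
The polynomial $e_{\lambda,\kappa}$ is monic of degree $\mcS(\lambda,\kappa)$ in $m$, so Theorem~\ref{thm:BFN}(i) shows that $\bar{f}$ is supported in the convex set $\Omega\cap\{\mcS(\,\cdot\,,\kappa)\leq j\}$.
By Proposition~\ref{prop:basis}, $\lambda(c)$ lies in this set.
Hence the leading exponents of $\widehat{A}_{\kappa}(\Omega)$ are lattice points $(c,j)\in\widehat{\Gamma}(\kappa)$ with $\lambda(c)\in\Omega$.
By Lemma~\ref{lem:truncated} and the count just made, all such points occur.

The proof of Theorem~\ref{thm:main} now gives the degeneration of $\widehat{M}_{\kappa}$, and we may extend $m$ over the family.
It is a non-zero-divisor on every fibre, so its zero locus is also flat.
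In the special fibre, the quotient by $m$ has a basis indexed by the lattice points of the graph $j=\mcS(\lambda(c),k\kappa)$.
This graph is a union of facets of the cone, so the quotient is the reduced union of the corresponding toric divisors.
\end{proof}

\subsection{Examples}

\begin{example}[Hypertoric Varieties]
For $n=1$, we have $\lambda(c)=c_{1}$ and $d(c)=c_{0}$.
When $G$ is a torus, the terms of \eqref{eqn:slack} of residual weight $x$ and degree at most $D$ are therefore indexed by the non-negative integers $c_{1,0},\ldots,c_{r,0}$ with sum at most $D-\mcS(x,\kappa)$.
These are the lattice points of the simplex in Brown's question, and their number is his binomial coefficient.
\end{example}

\begin{example}[$\GL_{n}$ with $N$ Flavours]
Take one vertex with $N\geq2n-1$ framings, and let $\kappa=0$.
The form $\ell_{p,h}$ is affine in $p$, and at $p=h-1$ it reduces to $c_{0}+\cdots+c_{h-1}$.
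By induction on $h$, all the inequalities follow from
\[
c_{0}\geq0,\qquad c_{0}+\cdots+c_{h-1}+(N-h+1)c_{h}\geq0\quad(1\leq h\leq2n-1).
\]
The cone is simplicial, so the Coulomb branch degenerates to the quotient of $\CC^{2n}$ by a finite abelian group of order $N!/(N-2n+1)!$.

As a check, take $n=2$ and use the conformal grading $d(c)+\tfrac{N}{2}|c|$.
In terms of the four forms above, it has coefficients $1$, $\tfrac{N-2}{2(N-1)}$, $\tfrac{1}{2(N-1)}$, $\tfrac12$.
Dividing the reciprocal of their product by the order of the group, we find that the Hilbert series is asymptotic to $\tfrac{8(N-1)}{N(N-2)^{2}}(1-t)^{-4}$ as $t\to1$.
This agrees with the formula
\[
\prod_{j=1}^{2}\frac{1-t^{N+1-j}}{(1-t^{j})(1-t^{N/2+1-j})^{2}}
\]
of \cite{CHZ14}.
\end{example}

\begin{example}[Slices and Instantons]
For a Dynkin quiver of type $ADE$, the Coulomb branch is a generalised affine Grassmannian slice \cite{BFN19}, and Theorem~\ref{thm:main} applies to all of these.
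For a cycle with $N\geq2$ vertices, all $n_{i}=n$, and one framing, it is the Uhlenbeck space of $\SU(N)$-instantons of charge $n$ on $\CC^{2}$ \cite{NT17}.
This space thus has a normal Gorenstein toric degeneration.
Its character is the $n$-instanton coefficient of the $K$-theoretic Nekrasov partition function \cite{NY05}, which is therefore the lattice-point series of a cone in $\RR^{2nN}$.
\end{example}

\begin{example}[The $D_{4}$ Surface]
\label{ex:D4}
The Coulomb branch of $\SL_{2}$ with four fundamental flavours is the Kleinian singularity of type $D_{4}$, with Hilbert series $(1+t^{3})/(1-t^{2})^{2}$.
The coefficient of $t^{d}$ is $(d-1)/2$ for odd $d$.
Suppose that this series counted the lattice points of a two-dimensional rational cone by a linear degree.
Evaluating at $d=-1$, Ehrhart--Macdonald reciprocity would give one interior lattice point of degree one, whereas the coefficient of $t$ is zero.
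Theorem~\ref{thm:count} therefore extends neither to all reductive gauge groups nor to all Nakajima quiver varieties.
\end{example}

\section{Conclusion}
\label{sec:conclusion}

For unitary quiver gauge theories, the dressing factors and the concave term of the monopole formula are both absorbed by the passage from solitons to the coordinates $c$.
What remains is an ordinary lattice-point count, and in the absence of loops it comes from a toric degeneration.

Three problems are left open.
First, for a quiver with loops, Theorem~\ref{thm:count} supplies a convex cone, whereas Theorem~\ref{thm:matter} degenerates the Coulomb branch only to a union of toric varieties.
We do not know whether $\Sym^{n}\CC^{2}$, the Coulomb branch of the Jordan quiver with one framing, degenerates to the toric variety of its monopole cone.

Second, Harada and Kaveh \cite{HK15} obtain integrable systems from toric degenerations.
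It would be interesting to describe such a system with image $\Gamma(\kappa)$ directly, and to compare it with the hyperk\"ahler metric.

Third, we have not obtained a lattice-point form of the equivariant Verlinde formula \cite{AGP16}.
Our argument relies on the abelianisation in Theorem~\ref{thm:BFN}, and we know of no substitute for it on Higgs-bundle moduli spaces of arbitrary rank and genus.

\end{document}
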